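\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BV}{\mathbb V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\Fz}{\mathfrak z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RU}{\mathrm U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
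\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unitary Shalika and Friedberg--Jacquet models]{The multiplicity problems for the unitary Shalika and Friedberg--Jacquet models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplicity of every discrete series of a $p$-adic even unitary group in the unitary Shalika models and in the unitary Friedberg--Jacquet models, in terms of its Langlands--Vogan parameter. Each multiplicity is zero or an explicit power of $2$. In the Friedberg--Jacquet case, the distinguished members of a packet are singled out by root numbers. The proof sums a multiplicity formula over the packet against endoscopic characters. The stable sum is evaluated by a Lefschetz formula for the Shalika homology of the base change.
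\end{abstract}

\maketitle

\section{Introduction and Main Results}
\subsection{Main results}
Let $F$ be a finite extension of $\mathbb Q_p$, let $E=F(\sqrt\alpha)$ be a quadratic extension, and let $\eta$ be the corresponding quadratic character of $F^\times$. Fix a nontrivial additive character $\psi$ of $F$ and a character $\chi$ of the norm one group $E^1$. Put $\chi_E(z)=\chi(z/\bar z)$ for $z\in E^\times$. Write $g^*={}^t\bar g$ and set
$$G=\{g\in \GL_{2n}(E)\colon g^*Jg=J\},\qquad J=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix}.$$
The Siegel parabolic subgroup of $G$ is generated by the elements
$$\bm(a)=\begin{pmatrix}a&0\\0&a^{*-1}\end{pmatrix},\ a\in\GL_n(E),\qquad \bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\ x=x^*.$$
An invertible Hermitian matrix $B$ of size $n$ is determined up to equivalence by the sign $\varepsilon(B)=\eta((-1)^{\lfloor n/2\rfloor}\det B)$. The unitary Shalika subgroup and its character are
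$$S_B=\{\bm(a)\bn(x)\colon a^*Ba=B\},\qquad \xi_B(\bm(a)\bn(x))=\chi(\det a)\psi(\tr Bx).$$
For an irreducible representation $\pi$ of $G$, define
$$m_B(\pi)=\dim\Hom_{S_B}(\pi,\xi_B).$$

A discrete parameter of $G$ is a $2n$-dimensional multiplicity free sum $\phi$ of irreducible conjugate-symplectic representations of the Weil--Deligne group of $E$. Its component group $A_\phi$ consists of one sign for each summand. An element $s\in A_\phi$ splits $\phi$ into eigenspaces $\phi^{s,+}\oplus\phi^{s,-}$. The discrete series of $G$ are the representations $\pi(\phi,\lambda)$, where $\lambda$ is a character of $A_\phi$ with $\lambda(-1)=1$. The Whittaker datum is fixed in Section \ref{sec:LLC}.

Put $\rho^\sharp=\rho^\vee\otimes\chi_E$. We call $\phi$ \emph{$\chi$-symplectic} if it has a nondegenerate alternating form with similitude character $\chi_E$. Equivalently, its decomposition into irreducibles has the form
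\begin{equation}\label{eq:phi}
\phi=\phi_1\oplus\dots\oplus\phi_l\oplus(\rho_1\oplus\rho_1^\sharp)\oplus\dots\oplus(\rho_{l'}\oplus\rho_{l'}^\sharp)
\end{equation}
with each $\phi_i$ $\chi$-symplectic. In that case, let $A_\phi^\sharp$ be the subgroup of elements having the same sign on $\rho_j$ and $\rho_j^\sharp$ for all $j$. Let $s_0$ be the element with $\phi^{s_0,-}=\rho_1\oplus\dots\oplus\rho_{l'}$.

\begin{thm}\label{main S}
Let $\pi=\pi(\phi,\lambda)$ be a discrete series of $G$. Then $m_B(\pi)=0$ unless $\phi$ is $\chi$-symplectic and $\lambda$ is trivial on $A_\phi^\sharp$. If both conditions hold, then
$$m_B(\pi)=\begin{cases}2^{l-1}& \text{if } l\geq 1,\\ \frac12\big(1+\varepsilon(B)\lambda(s_0)\big)&\text{if } l=0.\end{cases}$$
\end{thm}

Next let $V=B\oplus B'$ be an orthogonal sum of two $n$-dimensional Hermitian spaces. The group $\RU(V)$ need not be quasi-split. For an irreducible representation $\pi'$ of $\RU(V)$, define the Friedberg--Jacquet multiplicity
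$$m_{B,B'}(\pi')=\dim\Hom_{\RU(B)\times\RU(B')}\big(\pi',(\chi\circ\det)\boxtimes 1\big).$$
Twisting $\pi'$ reduces any pair of characters of the determinants to this form. Fix a nontrivial character $\psi_E$ of $E/F$, and let $\epsilon_\phi$ be the character $s\mapsto\epsilon(\frac12,\phi^{s,-},\psi_E)$ of $A_\phi$.

\begin{thm}\label{main FJ}
Let $\pi'$ be a discrete series of $\RU(V)$ with Langlands--Vogan parameter $(\phi,\lambda)$. Then $m_{B,B'}(\pi')=0$ unless $\phi$ is $\chi$-symplectic and $\lambda=\epsilon_\phi$ on $A_\phi^\sharp$. If both conditions hold, then
$$m_{B,B'}(\pi')=\begin{cases}2^{l-1}& \text{if } l\geq 1,\\ \frac12\big(1+\varepsilon(B)\lambda(s_0)\epsilon_\phi(s_0)\big)&\text{if } l=0.\end{cases}$$
\end{thm}

\begin{rmk}
The closest earlier work is due to Beuzart-Plessis and Wan \cite{BW23}. They prove a multiplicity formula for $m_B$ and show that a distinguished discrete parameter is $\chi$-symplectic. They also show that the sum of $m_B$ over a packet does not depend on $B$, and equals $2^{l-1}$ when $l'=0$. They leave the case $l'>0$ open. Theorem \ref{main S} gives the sum $2^{l+l'-1}$ in general, together with the multiplicity of each member.
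\end{rmk}

\begin{rmk}
Chen and Gan \cite{CG} related the two models by the theta correspondence and found multiplicities greater than one. The global Friedberg--Jacquet periods are studied in \cite{LXZ}. For $n=1$, Theorem \ref{main FJ} is a form of the Tunnell--Saito theorem. For $\chi=1$, the parameters \eqref{eq:phi} are restrictions of symplectic parameters over $F$, in accordance with the conjectures of \cite{SV}.
\end{rmk}

\begin{rmk}
There is no restriction on $p$ or on the ramification of $E/F$. Representations outside the discrete series are not treated.
\end{rmk}

\subsection{Remarks on the proofs}
We follow the strategy that Wan and Zhang \cite{WZ18} applied to the unitary Ginzburg--Rallis models, which goes back to Waldspurger \cite{W12}. One writes the multiplicity as an integral of regular germs of the character and sums over the packet using character identities. As in \cite{W12}, \cite{B15} and \cite{WZ22}, we weight the sum by an element $s\in A_\phi$.

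Two features distinguish the present case from that of \cite{WZ18}. First, the centralizers have several regular nilpotent orbits. The sum and the difference of the two Shalika multiplicities see different combinations of their germs. The sum factors over the endoscopic group, while the difference becomes an elliptic inner product on $\RU_n$.

Second, the stable sum does not reduce to a germ at the identity. It is compared with the twisted Shalika model of $\GL_{2n}(E)$, an idea taken from \cite{BW23}. The comparison there is made for base changes that occur discretely in that model, which excludes $l'>0$. We instead prove that the stable sum is the Lefschetz number of the Galois involution on the whole Shalika homology. This is a twisted instance of the Euler--Poincar\'e formulas proposed by Prasad \cite{P18} and Wan \cite{Wan22}. The homology turns out to be dual to an exterior algebra on $l+l'$ generators, each negated by the involution. So the Lefschetz number is $\pm2^{l+l'}$.

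The proof of the Lefschetz formula combines chain complexes on the building, in the manner of \cite{K88} and \cite{SS}, with localization on the dual of the Lie algebra, in the manner of \cite{MW}. Theorem \ref{main FJ} follows from Theorem \ref{main S} by the argument of \cite{CG}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains notation and the results on unitary groups that we use. Section \ref{sec:formulas} states the multiplicity formula and the Lefschetz formula. In Section \ref{sec:main} we deduce the main theorems from them. The Lefschetz formula is proved in Section \ref{sec:Lef}. The Lefschetz number is computed in Appendix \ref{app} by the orbit method.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and conventions}
Lie algebras are regarded as spaces over $F$, with the form $\langle X,Y\rangle=\frac12\tr_{E/F}\tr(XY)$. A subscript $t$ denotes a centralizer, and $D^G(t)=|\det(1-\Ad t)_{\Fg/\Fg_t}|_F$. We use the same notation for other groups and for Lie algebra elements.

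Let $\bG=\GL_{2n}(E)$ and $\theta(g)=Jg^{*-1}J^{-1}$, so that $G=\bG^\theta$. Let $\bM$ be the block diagonal subgroup $\GL_n(E)^2$. Let $\bN=\{\bn(x)\}$ and $\bar\bN=\{\bar\bn(z)\}$ be the upper and lower block unipotent subgroups. Put $\bG^+=\bG\rtimes\langle\theta\rangle$ and $\tilde\bG=\bG\theta$, and likewise for $\bM$. For regular $g\in\tilde\bG$, let $\Nm g$ be the stable class in $G$ with the same characteristic polynomial as $g^2$. The Shalika group and its character,
$$\bS=\{\diag(a,a)\bn(x)\},\qquad \xi(\diag(a,a)\bn(x))=\chi_E(\det a)\,\psi(\tfrac12\tr_{E/F}\tr x),$$
are stable under $\theta$.

For an $\ell$-group $L$, the functors $H_i(L,\cdot)$ are the derived functors of coinvariants on smooth representations. The dual of $H_i(L,\rho)$ is $\Ext^i_L(\rho,\BC)$. We use the K\"unneth formula, the exactness of coinvariants under unipotent groups, and Shapiro's lemma
$$H_*(L,\ind_{L'}^L\rho)=H_*(L',\rho\otimes|\det\Ad|_{\mathfrak l/\mathfrak l'}).$$
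The homology vanishes if $z-1$ is invertible on $\rho$ for some central $z\in L$.

\subsection{Elliptic classes and measures}\label{sec:ell}
Let $\CP_n$ be the set of characteristic polynomials of elliptic regular elements of unitary groups in $n$ variables. For $P\in\CP_n$, choose $t\in\GL_n(E)$ with polynomial $P$. Then $K=E[t]$ is a product of $r$ fields. It carries the involution that extends conjugation and inverts $t$. Let $K^\circ$ be the fixed algebra, $K^1$ the norm one group, and $\kappa=\eta\circ N_{K^\circ/F}$. We give $\CP_n$ the finite measure $dP$ for which the maps $K^1\to\CP_n$ locally preserve measure at generators of $K$, where $K^1$ has volume $1$.

Identify $E^n$ with $K$. The nondegenerate Hermitian forms preserved by $t$ are $B_\beta(u,v)=\tr_{K/E}(\beta\bar uv)$ with $\beta\in K^{\circ\times}$. We have $\eta(\det B_\beta)=\kappa(\beta)\eta(\det B_1)$. The classes of $\beta$ in $K^{\circ\times}/N(K^\times)\simeq(\BZ/2)^r$ index the conjugacy classes with polynomial $P$ in the two groups $\RU(B)$.

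We also write $t$ for $\bm(t)\in G$. Its centralizer $G_t$ is the unitary group of $K^2$ with the form $\bar u_1v_2-\bar u_2v_1$. The derived Lie algebra is $\mathfrak{sl}_2(K^\circ)$. Its regular nilpotent orbits are the orbits $\CO_\beta$ of $\left(\begin{smallmatrix}0&0\\ \beta&0\end{smallmatrix}\right)$, with $\beta$ taken modulo norms.

\subsection{Germs}
Let $\Theta$ be the character of a representation of finite length of $G$ or $\bG^+$, and let $t$ be semisimple. By Harish-Chandra and Clozel \cite{Cl}, for $Y$ in an invariant neighborhood of $0$ in $\Fg_t$ we have
$$\Theta(te^Y)=\sum_{\CO}c_{\Theta,\CO}(t)\,\hat j(\CO,Y),\qquad \hat j(\CO,Y)=\int_\CO\psi(\langle X,Y\rangle)\,dX.$$
The sum is over nilpotent orbits in $\Fg_t$, with their Kirillov measures, and the integral is a distributional Fourier transform. In the situation of Section \ref{sec:ell}, the measure on the regular orbits is $dx\,d\beta$ in the coordinates $\Ad(\bn(x))\left(\begin{smallmatrix}0&0\\ \beta&0\end{smallmatrix}\right)$. Here $dx$ and $d\beta$ are dual Haar measures.

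Let $\gamma=\epsilon(\frac12,\eta,\psi)$, so that $\gamma^2=\eta(-1)$.

\begin{lem}\label{lem:germ}
Let $G_t$ be as in Section \ref{sec:ell}.
\begin{enumerate}
\item As $Y\to0$ in the diagonal Cartan subalgebra, $D^{G_t}(Y)^{1/2}\hat j(\CO,Y)$ tends to $1$ if $\CO$ is regular and to $0$ otherwise.
\item For $y\in K^{\circ\times}$ and $Y_y=\left(\begin{smallmatrix}0&y\\ \alpha y&0\end{smallmatrix}\right)$, we have
$$\sum_\beta\kappa(\beta)\hat j(\CO_\beta,Y_y)=2^r\gamma^n\eta(\det B_1)\kappa(y)D^{G_t}(Y_y)^{-1/2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Both statements can be checked on one field factor $k$ of $K^\circ$ at a time. The sum of the two regular $\hat j$ is induced from the constant function $1$, so it equals $2D^{-1/2}$ on the diagonal subalgebra. The two summands agree there, because they are exchanged by a diagonal similitude. The zero orbit has $\hat j=1$. This proves (1).

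For (2), put $\psi_k=\psi\circ\tr_{k/F}$. By Tate's functional equation, the factor attached to $k$ is
$$\iint\kappa(\beta)\psi_k(\beta y(1-\alpha x^2))\,d\beta\,dx=\frac{\kappa(y)}{|y|}\gamma(0,\kappa,\psi_k)\int_k\frac{dx}{|1-\alpha x^2|}=\frac{2\epsilon(\frac12,\kappa,\psi_k)\kappa(y)}{|4\alpha y^2|^{1/2}}.$$
The root number is the Weil index of the norm form of $kE/k$. So the product of the root numbers is the Weil index of the quadratic form $B_1(v,v)$ over $F$. Diagonalizing $B_1$ shows that this is $\gamma^n\eta(\det B_1)$.
\end{proof}

\subsection{Some local representation theory of unitary groups}\label{sec:LLC}
We use the endoscopic classification \cite{M15}, \cite{KMSW}. See \cite{AGI} and \cite{HD} for the results on which it rests. On $G$ we use the Whittaker datum
$$\bm(a)\bn(x)\mapsto\psi\big(\tr_{E/F}(a_{12}+\dots+a_{n-1,n})+x_{nn}\big),\qquad a\text{ upper unitriangular}.$$
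Put $\Theta_{\phi,s}=\sum_\lambda\lambda(s)\Theta_{\pi(\phi,\lambda)}$ and $d^\pm=\dim\phi^{s,\pm}$. If $d^\pm$ are even, let $\mu=1$. If they are odd, let $\mu$ be a fixed character of $E^\times$ extending $\eta$. Then $\phi_\pm=\phi^{s,\pm}\otimes\mu^{-1}$ is a discrete parameter of the quasi-split group $\RU_{d^\pm}$.

For regular semisimple $x\in G$, write $L=E[x]=\prod_{i\in I}L_i$, where the $L_i$ are the minimal factors stable under the involution. Identify $E^{2n}$ with $L$, so that the form $J$ becomes $\tr_{L/E}(c\bar uv)$ with $\bar c=-c$.

\begin{thm}[\cite{M15}, Theorems 2.5.1 and 3.2.1]\label{thm:endo}
\
\begin{enumerate}
\item The packet of a discrete parameter $\phi$ of a quasi-split unitary group consists of $|A_\phi|/2$ discrete series. Distinct packets are disjoint, and the sum $\Theta_\phi$ of the characters in the packet is stable. We put $\Phi_\phi=D^{1/2}\Theta_\phi$. On $G$, the member $\pi(\phi,1)$ is generic for the chosen datum.
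\item The representation $\Pi_\phi$ of $\bG$ with parameter $\phi$ has an extension to $\bG^+$ such that $\Theta_{\Pi_\phi}(g)=\Theta_\phi(\Nm g)$ for regular $g\in\tilde\bG$.
\item With the Whittaker normalized transfer factor $\Delta$, taken without its discriminant term,
$$D^G(x)^{1/2}\Theta_{\phi,s}(x)=\sum_{I=I^+\sqcup I^-}\Delta(I^-,x)\,\Phi_{\phi_+}(x_{I^+})\Phi_{\phi_-}(x_{I^-}).$$
The sum is over the partitions with $\sum_{i\in I^\pm}\dim_EL_i=d^\pm$.
\end{enumerate}
\end{thm}

By (2), packets are compatible with contragredients and with twists by characters. Each $P\in\CP_n$ gives $2^{r-1}$ conjugacy classes in $\RU_n$. So the orthogonality relations for discrete series give, for discrete parameters $\phi_+,\phi_-$ of $\RU_n$,
\begin{equation}\label{eq:orth}
\int_{\CP_n}2^r\Phi_{\phi_+}\Phi_{\phi_-}\,dP=\begin{cases}|A_{\phi_+}|&\text{if }\phi_-\simeq\phi_+^\vee,\\0&\text{otherwise.}\end{cases}
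\end{equation}

Let $P_x$ be the characteristic polynomial of $x$ over $E$, and suppose $P_x(-1)\neq0$. Waldspurger's formula \cite[Proposition 1.10]{W10} (see also \cite[Section 3]{B15}) reads
\begin{equation}\label{eq:Delta}
\Delta(I^-,x)=e\,\mu(P_x(-1))\prod_{i\in I^-}\eta\big(N_{L_i^\circ/F}C_i\big),\qquad C=\frac{c\,P_x'(x)\,x^{1-n}}{P_x(-1)}\in L^\circ.
\end{equation}
Here $L^\circ$ is the fixed algebra of the involution, and the constant $e$ does not depend on $x$ or on the partition.

\begin{lem}\label{lem:e}
If $d^\pm$ are even, then $e=1$. If $d^+=d^-=n$ is odd, then $e$ does not depend on $n$.
\end{lem}

\begin{proof}
Whittaker normalized transfer factors are compatible with Levi subgroups. In the first case, $\Delta=1$ near the identity of the diagonal torus, where \eqref{eq:Delta} equals $e$.

In the second case, take $x=(z_1,\dots,z_{n-1},x_0)$ in $\GL_1(E)^{n-1}\times\RU_2$, with the $z_j$ near $1$ and $x_0$ having eigenvalues in $E^1$. At an eigenvalue $w$ of $x_0$, the value of $C$ is its value for $\RU_2$ multiplied by $\prod_j\big(-N(w-z_j)/N(1+z_j)\big)$. This is a norm, since $n-1$ is even. Also $\mu(P_x(-1))=\mu(P_{x_0}(-1))$. So $e$ equals its value for $n=1$.
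\end{proof}

Finally we recall the theta correspondence between $\RU(V)$ and $G$, taken with trivial splitting characters.

\begin{thm}[\cite{GI}, Theorem 4.1 and (P1)]\label{thm:theta}
For a suitable Whittaker normalization of the Vogan packets of $2n$-dimensional Hermitian spaces, depending only on $\psi$ and $\psi_E$, the following holds. Let $\pi'$ be a discrete series of $\RU(V)$ with parameter $(\phi,\lambda)$. Its full theta lift to $G$ is $\pi(\phi,\lambda\epsilon_\phi)$ if $\lambda\epsilon_\phi(-1)=1$, and is zero otherwise.
\end{thm}

Theorem \ref{main FJ} refers to this normalization. The other one multiplies $\lambda(s)$ by $(-1)^{\dim\phi^{s,-}}$. This affects the theorem only when $l=0$ and $n$ is odd, where it exchanges the two classes of $B$.

\section{The multiplicity formula and the Lefschetz formula}\label{sec:formulas}
\subsection{The multiplicity formula}
\begin{thm}[\cite{BW23}, Sections 1.1.3 and 8]\label{thm:BW}
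For every discrete series $\pi$ of $G$,
$$m_B(\pi)=\int_{\CP_n}D^G(t)^{1/2}\sum_{\beta\colon B_\beta\simeq B}c_{\Theta_\pi,\CO_\beta}(t)\,\chi(\det t)^{-1}\,dP.$$
\end{thm}

The formula in \cite{BW23} is an integral over elliptic classes of $\RU(B)$ with the weight $D^{S_B}(t)=D^G(t)^{1/2}$. We have rewritten it using Section \ref{sec:ell}. The finiteness of $m_B(\pi)$ required there follows from \cite{D}.

For a discrete parameter $\phi$ of $G$, define
$$\Psi_\phi(P)=\lim_{a\to t,\ a\in K^\times}\Phi_\phi(\bm(a)),\qquad M(\phi)=\int_{\CP_n}\Psi_\phi(P)\chi(\det t)^{-1}\,dP,$$
and put $M(0)=1$. The limit exists by Lemma \ref{lem:germ}(1). The function $\Psi_\phi$ is bounded, because $\Phi_\phi$ is locally bounded. By the same lemma and Theorem \ref{thm:BW}, $M(\phi)$ is the sum of $m_B$ over the packet and over both classes of $B$. In particular $M(\phi)\geq0$.

\subsection{The Lefschetz formula}
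The involution $\theta$ acts on $H_i(\bS,\Pi_\phi\otimes\xi^{-1})$. Define
$$L(\phi)=\sum_i(-1)^i\tr\big(\theta\mid H_i(\bS,\Pi_\phi\otimes\xi^{-1})\big).$$

\begin{thm}\label{thm:Lef}
The total homology is finite dimensional, and $L(\phi)=M(\phi)$.
\end{thm}

\begin{prop}\label{prop:hom}
If $\phi$ is not $\chi$-symplectic, then $L(\phi)=0$. If $\phi$ has the form \eqref{eq:phi}, then $L(\phi)=\pm2^{l+l'}$.
\end{prop}

These are proved in Section \ref{sec:Lef} and Appendix \ref{app}. Since $M(\phi)\geq 0$, they give the following.

\begin{cor}\label{cor:M}
We have $M(\phi)=2^{l+l'}$ if $\phi$ is $\chi$-symplectic, and $M(\phi)=0$ otherwise.
\end{cor}

\section{The proof of the main theorems}\label{sec:main}
\subsection{The Shalika case}
Write $m_\pm$ for $m_B$ with $\varepsilon(B)=\pm1$. Put $m^0=m_++m_-$ and $m^1=m_+-m_-$. For $s\in A_\phi$ and $i=0,1$, set
$$\hat m^i(s)=\sum_\lambda\lambda(s)\,m^i(\pi(\phi,\lambda)).$$
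We put $m^i(\pi(\phi,\lambda))=0$ when $\lambda(-1)=-1$, so that Fourier inversion can be applied on $A_\phi$.

\begin{prop}\label{prop:sum}
We have $\hat m^0(s)=M(\phi^{s,+})M(\phi^{s,-})$ if $d^\pm$ are even, and $\hat m^0(s)=0$ if they are odd.
\end{prop}

\begin{proof}
By Theorem \ref{thm:BW} and Lemma \ref{lem:germ}(1),
$$\hat m^0(s)=\int_{\CP_n}\lim_{a\to t}\big((D^G)^{1/2}\Theta_{\phi,s}\big)(\bm(a))\,\chi(\det t)^{-1}\,dP.$$
For $x=\bm(a)$, the algebras $L_i$ are $K_i\times K_i$, where $K_i$ runs over the field factors of $K$. They have even dimension, so there is no partition when $d^\pm$ are odd. When $d^\pm$ are even, $\Delta=1$ by \eqref{eq:Delta} and Lemma \ref{lem:e}. Theorem \ref{thm:endo}(3) then shows that the limit is
$$\sum_{P=P^+P^-}\Psi_{\phi^{s,+}}(P^+)\Psi_{\phi^{s,-}}(P^-),\qquad \deg P^\pm=d^\pm/2.$$
The multiplication map $\CP_{d^+/2}\times\CP_{d^-/2}\to\CP_n$ is defined almost everywhere and locally preserves measure. The character $\chi(\det t)$ is multiplicative in $P$. The result follows.
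\end{proof}

Suppose $\phi^{s,+}$ and $\phi^{s,-}$ are both $\chi$-symplectic. This happens exactly when $\phi$ is $\chi$-symplectic and $s\in A_\phi^\sharp$. So Corollary \ref{cor:M} gives $\hat m^0=2^{l+l'}1_{A^\sharp_\phi}$ for $\chi$-symplectic $\phi$, and $\hat m^0=0$ otherwise. Since $|A_\phi|=2^{l+2l'}$ and $|A_\phi^\sharp|=2^{l+l'}$, Fourier inversion gives
\begin{equation}\label{eq:m0}
m^0(\pi(\phi,\lambda))=\begin{cases}2^l&\text{if $\phi$ is $\chi$-symplectic and $\lambda|_{A_\phi^\sharp}=1$},\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{prop:diff}
We have $\hat m^1(s)=|A_{\phi^{s,+}}|$ if $\phi^{s,-}\simeq(\phi^{s,+})^\sharp$, and $\hat m^1(s)=0$ otherwise.
\end{prop}

\begin{proof}
Fix $P\in\CP_n$ with $P(-1)\neq0$. Write $\Theta=\Theta_{\phi,s}$ and $c_\beta=c_{\Theta,\CO_\beta}(t)$. The similitude group of $K^2$ acts by conjugation on the $G_t$-invariant functions on $\Fg_t$. The action factors through $K^{\circ\times}/N(K^\times)$, and $\kappa$ is nontrivial on every factor of this group. Let $\Theta^\kappa(Y)$ be the $\kappa$-isotypic part of $\Theta(te^Y)$. A nonregular orbit is fixed by one of the factors, so
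\begin{equation}\label{eq:kappa}
\Theta^\kappa(Y)=2^{-r}\Big(\sum_\beta\kappa(\beta)c_\beta\Big)\sum_\beta\kappa(\beta)\hat j(\CO_\beta,Y).
\end{equation}

Now apply Theorem \ref{thm:endo}(3) to $x=te^Y$. A similitude multiplies $c$ by its similitude factor. By \eqref{eq:Delta}, a partition therefore contributes to $\Theta^\kappa$ exactly when each of $I^+$ and $I^-$ has rank one over every $K_i$. So $\Theta^\kappa=0$, and hence $\hat m^1(s)=0$, unless $d^+=d^-=n$. Assume $d^\pm=n$.

Take $Y=Y_y$ with $y$ small. Then $L=K\times K$, the eigenvalues of $x$ are $t\exp(\pm y\sqrt\alpha)$, and $c=(2\sqrt\alpha,-2\sqrt\alpha)$. There are $2^r$ contributing partitions. Up to a factor tending to $1$ with $y$, both components of $C$ equal
$$4\alpha y\,t^{2-n}P'(t)^2P(-1)^{-2}=4\alpha y\,(-1)^{n+1}w\bar w,\qquad w=P'(t)/P(-1).$$
The equality follows from $\overline{P'(t)}=-t^{2-n}P'(t)/P(0)$ and $\overline{P(-1)}=(-1)^nP(-1)/P(0)$. We have $\kappa(4\alpha)=\kappa(-1)=\eta(-1)^n$ and $\kappa((-1)^{n+1})=1$. Also
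$$\mu(P_x(-1))=\mu(P(-1))^2=\mu\big(P(-1)/\overline{P(-1)}\big)=\mu(\det t).$$
So each of the $2^r$ partitions has $\Delta=e\,\eta(-1)^n\mu(\det t)\kappa(y)$, and
$$D^G(x)^{1/2}\Theta^\kappa(Y_y)=2^re\,\eta(-1)^n\mu(\det t)\kappa(y)\Phi_{\phi_+}(t)\Phi_{\phi_-}(t).$$
Compare this with \eqref{eq:kappa} and Lemma \ref{lem:germ}(2). We obtain
$$D^G(t)^{1/2}\sum_\beta\varepsilon(B_\beta)c_\beta=e_n\,2^r\mu(\det t)\Phi_{\phi_+}(t)\Phi_{\phi_-}(t),\qquad e_n=e\,\gamma^{\,n-2\lfloor n/2\rfloor}.$$
The character $(\mu\chi^{-1})\circ\det$ of $\RU_n$ twists parameters by $\mu^2\chi_E^{-1}$. Hence Theorem \ref{thm:BW} and \eqref{eq:orth} give the proposition with an extra factor $e_n$.

By Lemma \ref{lem:e}, $e_n=1$ for even $n$ and $e_n=e_1$ for odd $n$. To find $e_1$, take $n=1$ and $\phi=\rho\oplus\rho^\sharp$ with $\rho\not\simeq\rho^\sharp$. Fourier inversion gives $m^1(\pi(\phi,1))=e_1$. On the other hand, $m^0(\pi(\phi,1))=1$ by \eqref{eq:m0}. Also $m_+(\pi(\phi,1))\geq1$, because $\pi(\phi,1)$ is generic with central character $\chi$. So $e_1=1$.
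\end{proof}

The last step also shows that the result is unaffected by the sign convention relating characters to nilpotent orbits in Theorem \ref{thm:BW}. Changing that convention multiplies $e_n$ by $\eta(-1)^n$.

An element $s$ with $\phi^{s,-}\simeq(\phi^{s,+})^\sharp$ exists exactly when $\phi$ is $\chi$-symplectic with $l=0$. In that case these elements form the coset $s_0A_\phi^\sharp$, and $\hat m^1=2^{l'}1_{s_0A_\phi^\sharp}$. Therefore $m^1(\pi(\phi,\lambda))=\lambda(s_0)$ if $\phi$ is $\chi$-symplectic, $l=0$ and $\lambda|_{A_\phi^\sharp}=1$. In all other cases $m^1=0$. Together with \eqref{eq:m0}, this proves Theorem \ref{main S}. \qed

\subsection{The Friedberg--Jacquet case}
We use the following identity from \cite{CG}, whose short proof we recall. Take the form on $V$ to be linear in the first variable, and let $Q(v)$ be the Gram matrix of $v\in V^n$. The Weil representation $\omega_\psi$ acts on $C_c^\infty(V^n)$ by
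$$(hf)(v)=f(h^{-1}v),\quad (\bm(a)f)(v)=|\det a|_E^nf(v\bar a),\quad (\bn(x)f)(v)=\psi(\tr Q(v)x)f(v).$$
Its coinvariants under the character $\xi_B$ of $\{\bn(x)\}$ are the test functions on $\{v\colon Q(v)=B\}$. By Witt's theorem, this set is $\RU(V)/\RU(B')$. Put $H=\RU(B)\times\RU(B')$ and $\chi_H=(\chi\circ\det)\boxtimes1$. The $(S_B,\xi_B)$-coinvariants of $\omega_\psi$ are then $\ind_H^{\RU(V)}\chi_H$. So the full theta lift $\Theta(\pi')$ satisfies
$$\Hom_{S_B}(\Theta(\pi'),\xi_B)=\Hom_{\RU(V)}(\ind_H^{\RU(V)}\chi_H,\pi')=\Hom_H(\pi'^\vee,\chi_H^{-1}).$$
Since $\pi'$ is unitary, complex conjugation shows that the last space has dimension $m_{B,B'}(\pi')$.

Theorem \ref{main FJ} now follows from Theorems \ref{thm:theta} and \ref{main S}. The case $\Theta(\pi')=0$ agrees with the statement because $-1\in A_\phi^\sharp$. \qed

\section{The proof of the Lefschetz formula}\label{sec:Lef}
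Write $\Pi=\Pi_\phi$. In this section $\Fg=\Fm\oplus\Fq$ is the Lie algebra of $\bG$, and $\Fq$ consists of the matrices $X(b,c)=\left(\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right)$. Let $\Fq^\circ$ be the open set where $c$ is invertible, and let $\CZ$ be the set of nilpotent elements of $\Fq^\circ$.

Extend $\chi$ to a unitary character $\chi_1$ of $E^\times$. Define a character of $\bM^+$ by $\omega(\diag(a,d))=\chi_1(\det a/\overline{\det d})$ and $\omega(\theta)=1$. It agrees with $\xi$ on $\bS\cap\bM$. When taking invariants or homology under subgroups of $\bM^+$, we always use the action $\Pi\otimes\omega^{-1}$.

\subsection{Localization operators}
Let $\varpi$ be a uniformizer of $F$ and put $\zeta=\varpi^2$. For a test function $\varphi$, let $\check\varphi$ be the smooth compactly supported measure with $\varphi(X)=\int\psi(\langle X,Z\rangle)\,d\check\varphi(Z)$. For $\varphi\in C_c^\infty(\Fg)$ and large $k$, define the finite rank operator
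$$Q_k(\varphi)=\int\Pi(\exp\zeta^kZ)\,d\check\varphi(Z).$$
We repeatedly use the following fact.
\begin{itemize}
\item[$(*)$] Let $u$ be an analytic map with $u(Z)=Z+O(|Z|^2)$. For large $k$, the map $Z\mapsto\zeta^{-k}u(\zeta^kZ)$ preserves any given smooth compactly supported measure. This holds locally uniformly in analytic parameters.
\end{itemize}
Indeed, for large $k$ this map is an isometry of a given lattice and preserves each coset of a given sublattice.

\begin{lem}\label{lem:trace}
Let $t$ be a semisimple element of $\tilde\bG$, or $t=1$. There is an invariant neighborhood of $0$ in $\Fg_t$ with the following property. For $\varphi\in C_c^\infty(\Fg)$ and $Y$ in a compact subset of the neighborhood, we have, for large $k$,
$$\tr\big(\Pi(te^Y)Q_k(\varphi)\big)=\sum_\CO c_{\Theta_\Pi,\CO}(t)\int_\CO\varphi(\zeta^kX)\psi(\langle X,Y\rangle)\,dX.$$
\end{lem}

\begin{proof}
Put $y=te^Y$. The map $\Fg\oplus\Fg_t\to\Fg$ given by $(W,Z)\mapsto\log(y^{-1}e^Wte^{Y+Z}e^{-W})$ is a submersion at $0$. Its differential and the transpose are
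$$\ell(W,Z)=(\Ad y^{-1}-1)W+\frac{1-e^{-\ad Y}}{\ad Y}Z,\qquad \ell^*X=\Big((\Ad y-1)X,\frac{e^{\ad Y}-1}{\ad Y}X_t\Big),$$
where $X_t$ is the projection of $X$ to $\Fg_t$.

If the first component of $\ell^*X$ vanishes, then $X\in\Fg_t$ and $[Y,X]=0$, so $\ell^*X=(0,X)$. Hence there is a test function on $\Fg\oplus\Fg_t$ whose value at $\ell^*X$ is $\varphi(X)$ for $X\in\Fg$, and whose value at $(0,X)$ is $\varphi(X)$ for $X\in\Fg_t$. The corresponding measure $\vartheta$ has image $\check\varphi$ under $\ell$. Its image under the projection to $\Fg_t$ is $(\varphi|_{\Fg_t})^\vee$. The same $\vartheta$ works for all nearby $Y$.

The submersion is the composite of $\ell$ with a map tangent to the identity. So $(*)$ and the conjugation invariance of $\Theta_\Pi$ give
$$\int\Theta_\Pi(ye^{\zeta^kZ})\,d\check\varphi(Z)=\int\Theta_\Pi(te^{Y+\zeta^kZ})\,d(\varphi|_{\Fg_t})^\vee(Z).$$
Now insert the germ expansion.
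\end{proof}

The variables $c$ and $b$ are dual to $\bN$ and $\bar\bN$ respectively. The formulas
$$R(\varphi_1)=\int\Pi(\bn(x))\,d\check\varphi_1(x),\qquad \bar R_k(\varphi_2)=\int\Pi(\bar\bn(\zeta^{2k}z))\,d\check\varphi_2(z)$$
define actions of the algebras of test functions in $c$ and in $b$. Both are $\bM^+$-equivariant. The element $a_k=\diag(\varpi^k,\varpi^{-k})$ is central in $\bM^+$.

\begin{lem}\label{lem:comm}
Let $\CK\subset\bM$ be a compact open subgroup, and suppose $\varphi(X(b,c))=\varphi_1(c)\varphi_2(b)$. For large $k$, we have on $\Pi^\CK$
$$R(\varphi_1)\bar R_k(\varphi_2)=\bar R_k(\varphi_2)R(\varphi_1)=a_k^{-1}Q_k(\varphi)a_k.$$
\end{lem}

\begin{proof}
Factor $\exp\zeta^kZ$ in $\bN\bar\bN\bM$ or in $\bar\bN\bN\bM$. Both coordinate changes are tangent to the identity, so $(*)$ applies. For large $k$ the factor in $\bM$ acts trivially on $\Pi^\CK$. Finally, conjugation by $a_k$ scales $\bN$ by $\zeta^k$ and $\bar\bN$ by $\zeta^{-k}$.
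\end{proof}

Let $\BV$ be the space of sequences $(v_k)$ in $\Pi$ whose terms are all fixed by one open subgroup of $\bM$, modulo sequences that are eventually zero. By Lemma \ref{lem:comm}, it is an $\bM^+$-equivariant module over $C_c^\infty(\Fq)$. So $\BV^\circ=C_c^\infty(\Fq^\circ)\BV$ is the space of compactly supported sections of an $\ell$-sheaf on $\Fq^\circ$.

\emph{This sheaf is supported on $\CZ$.} To see this, let $A\subset\Fq$ be a compact open product set containing no nilpotent element. Extend $1_A$ to a test function $\varphi$ on $\Fg$ vanishing on the nilpotent cone. Let $\CK$ be a small compact open subgroup preserving $A$, with projector $e_\CK$. For large $k$, the operator $Q_k(\varphi)e_\CK$ is an idempotent, by Lemma \ref{lem:comm}. Its trace is zero by Lemma \ref{lem:trace} with $t=1$, so it vanishes.

\subsection{A finite dimensional complex}
Let $\CB$ be the extended building of $\bM$. We view it as the set of norms on $E^n\oplus E^n$ that are direct sums of norms on the two summands. The group $\bM^+$ acts properly and cocompactly, with $\theta$ acting by duality.

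For $x\in\CB$, let $\mathfrak A_x\subset\Fg$ be the order of operators of norm at most $1$. For each $X$, the set $\{x\colon X\in\mathfrak A_x\}$ is closed and convex. Choose an invariant affine triangulation such that $\mathfrak A_x$ is constant on open simplices and the stabilizer of a simplex fixes it pointwise. A barycentric subdivision of the cell structure coming from the extended building of $\bG$ will do. For a simplex $\sigma$, put
$$C_\sigma=\{c\in\GL_n(E)\colon X(c^{-1},c)\in\mathfrak A_\sigma\},\qquad D_\sigma=\{b\colon X(b,0)\in\mathfrak A_\sigma\},$$
$$Z_\sigma=\{X(b,c)\colon b\in D_\sigma,\ c\in C_\sigma\},\qquad \varphi_\sigma=1_{Z_\sigma+\mathfrak A_\sigma\cap\Fm}.$$
These sets are compact and open, and $c\in C_\sigma$ means that $c$ is an isometry between the two summands.

For $X=X(b,c)\in\CZ$, the simplices with $X\in Z_\sigma$ form a convex subcomplex $\CB(X)$. It is nonempty: choose a norm on the first summand for which the nilpotent operator $bc$ has norm at most $1$, and transport it by $c$. In the same way, for invertible $c$, the simplices with $c\in C_\sigma$ form a nonempty convex subcomplex.

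Let $\bM_\sigma$ and $\tilde\bM_\sigma$ be the stabilizers of $\sigma$ in $\bM$ and $\tilde\bM$. For an open and closed $\bM$-invariant set $\Omega\subset\tilde\bM$, define
$$\nu_k(\Omega)=\sum_{\sigma\in\bM\backslash\CB}\frac{(-1)^{\dim\sigma}}{\vol\bM_\sigma}\int_{\tilde\bM_\sigma\cap\Omega}\omega(g)^{-1}\tr\big(\Pi(g)Q_k(\varphi_\sigma)\big)\,dg.$$

\begin{prop}\label{prop:finite}
The space $H_*(\bS,\Pi\otimes\xi^{-1})$ is finite dimensional, and $L(\phi)=\nu_k(\tilde\bM)$ for large $k$.
\end{prop}

\begin{proof}
Through $R$, the space $\Pi$ is the space of sections of a sheaf in the variable $c$. Let $\Pi^\circ$ be the subspace of sections supported on invertible $c$. These $c$ form one $\bM$-orbit, and the stabilizer of $c=1$ is $\bS\cap\bM$. Shapiro's lemma gives a $\theta$-equivariant isomorphism $H_*(\bS,\Pi\otimes\xi^{-1})=H_*(\bM,\Pi^\circ)$.

Put $V_\sigma=R(1_{C_\sigma})\Pi$. The chain complex $\bigoplus_\sigma V_\sigma$ is a resolution of $\Pi^\circ$, since its stalk at each $c$ is the chain complex of a contractible complex with constant coefficients. Its terms are induced from compact open subgroups, hence projective. So its coinvariants $\mathcal C=\bigoplus_{\sigma\in\bM\backslash\CB}V_\sigma^{\bM_\sigma}$ compute the homology.

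The spaces $V_{\sigma,k}=V_\sigma\cap\bar R_k(1_{D_\sigma})\Pi$ define an increasing family of $\theta$-stable subcomplexes $\mathcal C_k$ with union $\mathcal C$. The vectors in $V_{\sigma,k}^{\bM_\sigma}$ are fixed by given open subgroups of $\bN$, $\bM$ and $\bar\bN$. So $\mathcal C_k$ is finite dimensional, by admissibility.

The same stalk argument, applied on $\CZ$, shows that $\bigoplus_\sigma1_{Z_\sigma}\BV$ is a projective resolution of $\BV^\circ$. This remains true when $D_\sigma$ is replaced by $\zeta^{-2}D_\sigma$. The inclusion of the first resolution in the second is therefore a quasi-isomorphism on $\bM$-coinvariants. On coinvariants, this inclusion is
$$\prod_k\mathcal C_k\Big/\bigoplus_k\mathcal C_k\longrightarrow\prod_k\mathcal C_{k+1}\Big/\bigoplus_k\mathcal C_{k+1}.$$
Homology commutes with products and sums. Hence $\mathcal C_{k+1}/\mathcal C_k$ is acyclic for large $k$, and so $H_*(\mathcal C_k)=H_*(\mathcal C)$ for large $k$. The Hopf trace formula for $\theta$ on $\mathcal C_k$, together with Lemma \ref{lem:comm}, gives $L(\phi)=\nu_k(\tilde\bM)$.
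\end{proof}

\subsection{Euler classes}
Let a unimodular $\ell$-group $L$ act on an $\ell$-space $\Sigma$. A \emph{system} for $\Sigma$ consists of an $L$-simplicial complex and an equivariant family of compact open sets $\Sigma_\sigma\subset\Sigma$, subject to three conditions.
\begin{enumerate}
\item The stabilizers $L_\sigma$ are compact and open, and fix $\sigma$ pointwise.
\item The set $\Sigma_\sigma$ is nonempty for only finitely many orbits of simplices.
\item For each $z\in\Sigma$, the simplices with $z\in\Sigma_\sigma$ form a nonempty contractible subcomplex.
\end{enumerate}

\begin{lem}\label{lem:Euler}
The class $\mathbf e(\Sigma)$ of $\sum_{\sigma\bmod L}(-1)^{\dim\sigma}\vol(L_\sigma)^{-1}1_{\Sigma_\sigma}$ in the coinvariants $C_c^\infty(\Sigma)_L$ does not depend on the system.
\end{lem}

\begin{proof}
This class is a Hattori--Stallings rank. Let $\mathcal A=C_c^\infty(L\times\Sigma)$ be the crossed product algebra. Since $L$ is unimodular, $f\mapsto f(1,\cdot)$ defines a trace $\mathcal A\to C_c^\infty(\Sigma)_L$. The element $p_\sigma=\vol(L_\sigma)^{-1}1_{L_\sigma\times\Sigma_\sigma}$ is an idempotent, and $\mathcal Ap_\sigma=\bigoplus_{g\in L/L_\sigma}C^\infty(\Sigma_{g\sigma})$.

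By (3), the chain complex $\bigoplus_\sigma C^\infty(\Sigma_\sigma)$ is exact on stalks after augmentation. So it is a finite resolution of $C_c^\infty(\Sigma)$ by finitely generated projective $\mathcal A$-modules. By Schanuel's lemma, the alternating sum of the traces of the defining idempotents is the same for any two such resolutions.
\end{proof}

\subsection{The end of the proof}
The map $\diag(a,d)\theta\mapsto ad^{*-1}$ is a bijection from $\bM$-classes in $\tilde\bM$ to conjugacy classes in $\GL_n(E)$. Through it we regard $\CP_n$ as a set of classes in $\tilde\bM$. On these classes, $\omega$ is the function $\chi\circ\det$. By Hilbert's Theorem 90, each of them contains an element $\diag(a,a)\theta$, and such an element fixes $X(0,1)\in\CZ$.

Let $\nu(\Omega)$ be the part of the integral $M(\phi)$ over the classes contained in $\Omega$. We prove that
\begin{equation}\label{eq:goal}
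\nu_k(\Omega)=\nu(\Omega)\quad\text{for large }k.
\end{equation}
By Proposition \ref{prop:finite}, the case $\Omega=\tilde\bM$ is Theorem \ref{thm:Lef}.

Both sides of \eqref{eq:goal} are additive in $\Omega$. Both are carried by the compact elements, which are the conjugates of a compact set. So it suffices to prove \eqref{eq:goal} for all $\Omega$ inside a small invariant neighborhood of each compact semisimple $t\in\tilde\bM$. We argue by induction on $\dim\Fg_t$.

\textbf{Step 1: descent.} Choose a small $\bM_t$-invariant open and closed neighborhood $\CU$ of $0$ in $\Fm_t$, bounded modulo conjugation. The map $(g,Y)\mapsto gte^Yg^{-1}$ identifies $\bM\times^{\bM_t}\CU$ with an open and closed subset of $\tilde\bM$, with Jacobian $D^{\bM}(t)$. We may assume that Lemma \ref{lem:trace} applies on $\CU$. We may also assume that for $Y\in\CU$ the element $te^Y$ is compact, $\omega(te^Y)=\omega(t)$, and the fixed space of $te^Y$ in $\Fg$ is the centralizer of $Y$ in $\Fg_t$.

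The sets $\Omega$ to be considered are the images $\Omega(\CV)$ of invariant open and closed sets $\CV\subset\CU$. Put $\CV_\sigma=\{Y\in\CV\colon te^Y\sigma=\sigma\}$. Decompose each integral in $\nu_k$ according to the double cosets $\bM_\sigma\backslash\bM/\bM_t$. Only finitely many contribute, because $\tilde\bM_\sigma\cap\Omega(\CV)$ is compact. Lemma \ref{lem:trace} gives, for large $k$,
\begin{equation}\label{eq:descent}
\nu_k(\Omega(\CV))=D^\bM(t)\omega(t)^{-1}\sum_dT_{d,k}(f_\CV),\qquad f_\CV=\sum_{\sigma\in\bM_t\backslash\CB}\frac{(-1)^{\dim\sigma}}{\vol\bM_{t,\sigma}}1_{\CV_\sigma}\otimes\varphi_\sigma.
\end{equation}
Here $T_{d,k}$ is the $\bM_t$-invariant distribution on $\Fm_t\times\Fg_t$ defined by
$$T_{d,k}(f)=\sum_{\dim\CO=2d}c_{\Theta_\Pi,\CO}(t)\int_{\Fm_t}\int_\CO f(Y,\zeta^kX)\psi(\langle X,Y\rangle)\,dX\,dY.$$

\textbf{Step 2: support.} Suppose $f$ is supported near a point $(Y_0,X_0)$. We claim that $T_{d,k}(f)=0$ for large $k$, unless $X_0$ is nilpotent, lies in $\Fq$, and commutes with $Y_0$.

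The first condition is clear. If $X_0\notin\Fq$, the integral over $Y$ vanishes for large $k$. If $[Y_0,X_0]\neq0$, choose $W\in\Fg_t$ such that $\psi(\langle[W,X],Y\rangle)$ is a constant different from $1$ on the support of $f$. For large $k$, the substitution $X\mapsto\Ad(e^{\zeta^kW})X$ multiplies the integral by this constant. This proves the claim.

Consequently, up to eventually zero sequences, $(T_{d,k})_k$ defines an invariant linear form on the test functions of
$$\Sigma(\CV)=\{(Y,X)\in\CV\times(\CZ\cap\Fg_t)\colon[Y,X]=0\}.$$
The sets $(\CV_\sigma\times Z_\sigma)\cap\Sigma(\CV)$ form a system. Indeed, the subcomplex attached to $(Y,X)$ is the set of fixed points of the compact element $te^Y$ in $\CB(X)$. It is convex, and it is nonempty by the Bruhat--Tits fixed point theorem. Thus $T_{d,k}(f_\CV)$ is the value of $T_{d,k}$ on $\mathbf e(\Sigma(\CV))$.

Replacing $k$ by $k+1$ amounts to composing with the equivariant homeomorphism $X\mapsto\zeta X$ of $\Sigma(\CV)$. By Lemma \ref{lem:Euler}, the sequence $T_{d,k}(f_\CV)$ is therefore eventually constant. We denote its limit by $T_d(\CV)$.

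If $\CZ\cap\Fg_t$ is empty, both sides of \eqref{eq:goal} vanish. Otherwise $t$ fixes an invertible $c$. After conjugation we may assume $t=\diag(a,a)\theta$. Put $u=aa^{*-1}$. Let $\Fz$ be the center of $\Fg_t$, and write $\Fm_t=\Fz\oplus\Fm'$ with $\Fm'=\Fm_t\cap[\Fg_t,\Fg_t]$.

\textbf{Step 3: $u$ is regular.} Put $K=E[u]$, with the involution $v\mapsto av^*a^{-1}$. Then $\bG_t$ is the unitary group of $K^2$ as in Section \ref{sec:ell}, except that $K^1$ may be noncompact. We have $\bM_t\simeq K^\times$ and
$$\Sigma(\CV)=(\CV\cap\Fz)\times\{X(0,\beta)\colon\beta\in K^{\circ\times}\}.$$
The group $\bM_t$ has finitely many orbits on the second factor, and all stabilizers equal $K^1$.

Let $\CK$ be the maximal compact subgroup of $\bM_t$. Let $Z_0$ be the union of one $\CK$-orbit in each $\bM_t$-orbit. The group $\CK K^1/\CK\simeq\BZ^h$ acts by translations on a triangulated $\BR^h$. We obtain a system on the complex $\bM_t\times^{\CK K^1}\BR^h$ by assigning $(\CV\cap\Fz)\times Z_0$ to all simplices of the identity component. So $\mathbf e(\Sigma(\CV))$ is the Euler characteristic of $\BR^h/\BZ^h$ times the class of $1_{\CV\cap\Fz}\otimes f_0$, where $f_0=\vol(\CK)^{-1}1_{Z_0}$. If $h>0$, both sides of \eqref{eq:goal} vanish.

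Suppose $h=0$, so that $u$ is elliptic. Only regular orbits meet the set where $c$ is invertible. Write their points as $\Ad(\bn(x))X$ with $X=X(0,\beta)$. For $Y=z+Y'\in\Fz\oplus\Fm'$, the phase is $\psi(\langle[X,Y'],x\rangle)$, where $x$ is viewed in the Lie algebra of $\bN$.

Replace $X$ by $\zeta^{-k}X$ and apply Fourier inversion in $(x,Y')$. For large $k$, an orbit $\CO$ contributes
$$c_{\Theta_\Pi,\CO}(t)\vol(\CV\cap\Fz)\int_{X(0,\beta)\in\CO}f_0(\beta)\,j(\beta)^{-1}\,d\beta,$$
where $j(\beta)$ is the Jacobian of $Y'\mapsto[X,Y']$. The measure $j^{-1}d\beta$ is the quotient measure on $\bM_t/K^1$. So the integral equals $\vol(K^1)^{-1}$, and for large $k$
\begin{equation}\label{eq:reg}
\nu_k(\Omega(\CV))=\omega(t)^{-1}\frac{\vol(\CV\cap\Fz)}{\vol K^1}\,D^\bM(t)\sum_{\CO\text{ regular}}c_{\Theta_\Pi,\CO}(t).
\end{equation}

It remains to compare normalizations. The algebra $\Fg$ is a sum of four copies of $\mathfrak{gl}_n(E)$, two of which form $\Fm$. The element $t$ acts on them by one semilinear map, up to sign. A semilinear map is conjugate to its negative, by $\sqrt\alpha$. So $D^\bM(t)=D^\bG(t)^{1/2}$. For regular $g\in\tilde\bG$, the same remark gives $D^\bG(g)=|2|_F^{2n}D^G(\Nm g)$.

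By Lemma \ref{lem:germ}(1) and Theorem \ref{thm:endo}(2), it follows that
$$D^\bM(t)\sum_{\CO\text{ regular}}c_{\Theta_\Pi,\CO}(t)=|2|_F^n\Psi_\phi(P),$$
where $P$ is the polynomial of $u$. This value does not change when $t$ is replaced by $te^z$ with $z\in\CV\cap\Fz$. The element $te^z$ corresponds to $ue^{2z}$, so $dP=|2|_F^n\,dz/\vol K^1$. The classes of $\CP_n$ in $\Omega(\CV)$ are exactly those of these $te^z$. Hence \eqref{eq:reg} equals $\nu(\Omega(\CV))$.

\textbf{Step 4: $u$ is not regular.} Let $n_i$ be the multiplicities of the eigenvalues of $u$ as a matrix over $E$. Over $\bar F$ we have $\Fg_t=\prod\mathfrak{gl}_{2n_i}$ and $\Fm_t=\prod\mathfrak{gl}_{n_i}^2$. So every nilpotent orbit of dimension $2d$ satisfies
\begin{equation}\label{eq:dim}
\dim\Fm'-d\geq\sum_i(2n_i^2-1)-\sum_i(2n_i^2-n_i)=\sum_i(n_i-1)>0.
\end{equation}
Fix an invariant open and closed neighborhood $\CU'$ of $0$ in $\Fm'$, bounded modulo conjugation. For large $j$, the set $\CV_j=(\CV\cap\Fz)+\zeta^j\CU'$ is contained in $\CV$. No element of $\CV\smallsetminus\CV_j$ has semisimple part in $\Fz$. By induction, \eqref{eq:goal} holds for $\Omega(\CV\smallsetminus\CV_j)$. So it suffices to show that both sides of \eqref{eq:goal} for $\Omega(\CV_j)$ tend to $0$ as $j\to\infty$.

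For $\nu$ this is clear, since $\bigcap_j\Omega(\CV_j)$ contains no class of $\CP_n$. For the other side, put $f'(z+Y',X)=f(z+\zeta^{-1}Y',X)$. Nilpotent elements are orthogonal to $\Fz$, and the measure on $\CO$ is homogeneous of degree $d$. Hence
$$T_{d,k+1}(f')=|\zeta|^{\dim\Fm'-d}\,T_{d,k}(f).$$
The map $Y'\mapsto\zeta Y'$ is an equivariant homeomorphism from $\Sigma(\CV_j)$ to $\Sigma(\CV_{j+1})$. By Lemma \ref{lem:Euler}, $T_d(\CV_{j+1})=|\zeta|^{\dim\Fm'-d}T_d(\CV_j)$. This tends to $0$ by \eqref{eq:dim}. In view of \eqref{eq:descent}, this proves \eqref{eq:goal} and Theorem \ref{thm:Lef}. \qed

\appendix
\section{The proof of Proposition \ref{prop:hom}}\label{app}
Write $\Pi_\phi=I_P^\bG(\tau)$ with $\tau=\tau_1\otimes\dots\otimes\tau_r$. The $\tau_i$ are pairwise nonisomorphic, conjugate self-dual discrete series. In this appendix $P=M_PU_P$ denotes a parabolic subgroup, and $\bS_n$ is the Shalika subgroup of $\GL_{2n}(E)$.

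Since $\chi_E(-1)=1$, the character $\chi_E$ is the square of a unitary character. The computations of Sections \ref{A1} and \ref{A2} do not involve $\theta$, so there we twist and assume $\chi_E=1$. Their degree zero versions go back to Matringe \cite{Ma14}, \cite{Ma17}.

\subsection{Discrete series}\label{A1}
\begin{lem}\label{lem:ds}
Let $\tau$ be a discrete series of $\GL_{2n}(E)$. If its parameter is symplectic, then $H_i(\bS_n,\tau\otimes\xi^{-1})$ has dimension one for $i=0,1$ and is zero otherwise. If not, all these spaces are zero.
\end{lem}

\begin{proof}
It is known that $H_0\neq0$ exactly when the parameter is symplectic; see \cite{Ma14} and \cite[Theorem 6.2]{BW19}. So it suffices to show that $\dim H_0=\dim H_1\leq1$ and that the higher groups vanish.

Let $\bS_n^0$ be the intersection of $\bS_n$ with the mirabolic subgroup $P_{2n}$. For a representation $\rho$ of $P_{2n}$ and $s\geq0$, put $h_n(\rho)=H_*(\bS_n^0,\rho\otimes\xi^{-1}|\det a|_E^{s-1})$. With the normalized functors $\Phi^+,\Psi^+$ of \cite{BZ}, we claim that
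\begin{equation}\label{eq:BZ}
\begin{gathered}
h_n(\Psi^+\rho)=0,\qquad h_n(\Phi^+\Phi^+\rho)=h_{n-1}(\rho),\\
h_n(\Phi^+\Psi^+\rho)=H_*(\bS_{n-1},\rho\otimes\xi^{-1}|\det a|_E^s).
\end{gathered}
\end{equation}

Let $e_1,\dots,e_n,f_1,\dots,f_n$ be the standard basis. The group $\bS_n^0$ meets the unipotent radical of $P_{2n}$ in the translations of $f_n$ by $\langle e_1,\dots,e_n\rangle$. On them $\xi$ is given by the linear form $e_n^*$. This gives the first identity.

The space $\Phi^+\rho$ consists of sections over the nonzero linear forms on $E^{2n-1}$. Taking twisted coinvariants restricts it to the forms $e_n^*+\sum_{j<n}x_jf_j^*$, which form a single orbit. The stabilizer of $e_n^*$ has image $\bS_{n-1}\ltim E^{n-1}$ in $\GL_{2n-1}(E)$. This image lies in the mirabolic subgroup fixing $e_n^*$, and the character is trivial on $E^{n-1}$. The factor $|\det a|^{-1}$ from Shapiro's lemma cancels the normalizing factor $|\det a|$.

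Now take coinvariants under $E^{n-1}$. For $\Psi^+\rho$ this gives the third identity. For $\Phi^+\rho$ it restricts the sections to the nonzero forms in $\langle f_1^*,\dots,f_{n-1}^*\rangle$. These form one orbit with stabilizer $\bS_{n-1}^0$, and the two factors cancel again. This proves \eqref{eq:BZ}.

Apply \eqref{eq:BZ} to the Bernstein--Zelevinsky filtration of $\tau$. For $0<j<2n$, the derivative $\tau^{(j)}$ is zero or has a central character with positive exponent, so it contributes nothing. Hence $h_n(\tau)$ is $\BC$, placed in degree $0$, for all $s\geq0$.

Let $\CS_s=C_c^\infty(E^n)\otimes|\det a|_E^s$, with $a$ acting on row vectors. Let $\CS_s^0$ be the subspace of functions vanishing at $0$. By Shapiro's lemma, $\tau\otimes\xi^{-1}\otimes\CS_s^0$ has homology $h_n(\tau)$. For $s=1$, the quotient $\tau\otimes\xi^{-1}|\det a|_E$ has no homology, by its central character. So $\tau\otimes\xi^{-1}\otimes\CS_1$ has homology $\BC$ in degree $0$.

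The automorphism $g\mapsto J\,{}^tg^{-1}J^{-1}$ preserves $(\bS_n,\xi)$ and the class of discrete series. By Fourier transform, it carries $\CS_0$ to $\CS_1$. So $\tau\otimes\xi^{-1}\otimes\CS_0$ also has homology $\BC$ in degree $0$. The sequence $0\to\CS_0^0\to\CS_0\to\BC\to0$ now gives the vanishing in degrees $\geq2$ and an exact sequence $0\to H_1\to\BC\to\BC\to H_0\to0$.
\end{proof}

\subsection{The orbits}\label{A2}
A flag $W_\bullet$ of type $P$ in $E^n\oplus E^n$ gives two flags in $E^n$. They are its intersections $A_\bullet$ with the first summand and its projections $C_\bullet$ to the second. The $\bS$-orbit of $W_\bullet$ is determined by the relative position of $A_\bullet$ and $C_\bullet$. The finitely many orbits give a filtration of $I_P^\bG(\tau)$ that is functorial in $\tau$. For each orbit, we take $P$ to be the stabilizer of a representative flag.

Suppose $A_i\not\subset C_i$ for some $i$. Choose $v\in A_i\smallsetminus C_i$ and a linear form $\ell$ with $\ell(C_i)=0$ and $\ell(v)\neq0$. The elements $\bn(x)$ with $x\in E\,v\otimes\ell$ lie in $U_P$, and $\xi$ is nontrivial on them. So this orbit contributes no homology.

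Otherwise, write $E^n=\bigoplus_{i\leq j}X_{ij}$, with $C_k=\bigoplus_{i\leq k}X_{ij}$ and $A_k=\bigoplus_{j\leq k}X_{ij}$. Take $W_k=A_k\oplus C_k$. For $i<j$, let $W_{ij}$ be the second copy of $X_{ij}$ and $W_{ji}$ the first copy. Let $W_{ii}=X_{ii}\oplus X_{ii}$. The lexicographic order on the pairs $(i,j)$ defines a parabolic subgroup $Q=LU_Q\subset P$, with $L=\prod\GL(W_{ij})$.

The Lie algebra of $\bS\cap P$ contains $\Hom(X_{ij},X_{i'j'})$ in the variable $a$ when $i'\leq i$ and $j'\leq j$. It contains it in the variable $x$ when $j'\leq i$. It follows that $\bS\cap P=L_0\ltimes U_0$ with $U_0\subset U_Q$ and
$$L_0=\prod_{i<j}\GL(X_{ij})\times\prod_i\bS(X_{ii}),$$
where $\bS(X_{ii})$ is the Shalika subgroup of $\GL(W_{ii})$. The group $U_0$ projects onto $U_Q\cap M_P$, and $\xi$ is trivial on $U_0$.

The same description shows that $\delta_{\bS\cap P}=\delta_Q^{1/2}$ on $L_0$. Indeed, compare $(i,j)$ with $(i',j')$, and $(j,i)$ with $(j',i')$, in the lexicographic order. The two comparisons agree if the pairs are comparable in the product order, and are opposite otherwise. So their contributions to $\delta_Q^{1/2}$ add up to the contribution of the variable $a$. Comparing $(i,j)$ with $(j',i')$, and $(j,i)$ with $(i',j')$, accounts in the same way for the variable $x$.

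By Shapiro's lemma, the orbit contributes $H_*(L_0,r_L(\tau)\otimes\xi^{-1})$, where $r_L$ is the normalized Jacquet functor. The element acting by $\varpi^{i+j}$ on $W_{ij}$ is central in $L_0$. If $L\neq M_P$, Casselman's criterion shows that its eigenvalues on $r_L(\tau)$ have absolute value different from $1$. So the contribution vanishes.

If $L=M_P$, the orbit corresponds to an involution $w$ of $\{1,\dots,r\}$. Its contribution is the tensor product of the spaces
$$H_*(\GL,\tau_i\otimes\tau_{w(i)})\quad(i<w(i)),\qquad H_*(\bS(X_{ii}),\tau_i\otimes\xi^{-1})\quad(i=w(i)).$$
The first space is zero unless $\tau_{w(i)}\simeq\tau_i^\vee$, in which case it has dimension one in each of the degrees $0$ and $1$, and vanishes in the others \cite{Me}. The second is given by Lemma \ref{lem:ds}. Since the $\tau_i$ are distinct, at most one $w$ contributes. One does exactly when $\phi$ is $\chi$-symplectic.

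This proves the first assertion of Proposition \ref{prop:hom}. In the $\chi$-symplectic case we obtain
\begin{equation}\label{eq:ext}
\Ext^*_\bS(\Pi_\phi,\xi)=\Ext^*_{L_0}(\tau,\xi),
\end{equation}
which has total dimension $2^{l+l'}$ and dimension one in degree $0$. The identification is also natural for self-extensions of $\tau$.

\subsection{The action of $\theta$}
Let $\Lambda\simeq\BZ^{l+l'}$ be the central subgroup of $L_0$ generated by $\varpi$ in each factor. It acts trivially on $\tau\otimes\xi^{-1}$. Every homomorphism $\Lambda\to\BC$ extends uniquely to a smooth homomorphism $L_0\to\BC$. So the Hochschild--Serre spectral sequence for $\Lambda$ degenerates, and \eqref{eq:ext} is a free module over $\bigwedge^*\Hom(L_0,\BC)$. By dimension, it has rank one and is generated in degree $0$.

Each element of $\Hom(L_0,\BC)$ is the restriction of some $v\in\Hom(M_P,\BC)$. Inducing $\tau\otimes\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)$ gives a class $\partial_v\in\Ext^1_\bG(\Pi_\phi,\Pi_\phi)$. By naturality of \eqref{eq:ext}, multiplication by $v$ is the Yoneda product with $\partial_v$, up to sign.

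Up to an inner automorphism, $\theta$ is $g\mapsto g^{*-1}$. This map sends $P$ to the opposite parabolic $\bar P$, preserves the class of $\tau$, and sends $v$ to $-v$. The normalized intertwining operator from $I_{\bar P}^\bG$ to $I_P^\bG$ is holomorphic and invertible near the unitary point $\tau$. So it identifies the corresponding first order deformations. Hence $\theta(\partial_v)=-\partial_v$.

The involution $\theta$ acts on the line $\Hom_\bS(\Pi_\phi,\xi)$ by a sign. It therefore acts on $\Ext^i_\bS(\Pi_\phi,\xi)$ by $(-1)^i$ times that sign. Thus $L(\phi)=\pm2^{l+l'}$. \qed

\end{document}
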